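\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\title[A Short Proof for Packing and Partitioning Orbitopes]
{A Short Proof of the Linear Descriptions of Packing and Partitioning Orbitopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\SC}{\mathcal{S}}
\DeclareMathOperator{\barop}{bar}
\DeclareMathOperator{\rowop}{row}
\newcommand{\barr}[2]{\barop_{#1,#2}}
\newcommand{\row}[1]{\rowop_{#1}}
\newcommand{\Opack}{\mathrm{O}^{\le}_{p,q}}
\newcommand{\Opart}{\mathrm{O}^{=}_{p,q}}
\newcommand{\Ppq}{\mathrm{P}_{p,q}}
\newcommand{\Qpq}{\mathrm{Q}_{p,q}}
\newcommand{\Rpq}{\mathrm{R}_{p,q}}

\begin{document}

\begin{abstract}
Faenza and Kaibel showed that the packing and partitioning orbitopes are
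projections of integral polytopes with linearly many constraints. From this
they deduced the description by shifted-column inequalities due to Kaibel and
Pfetsch. We give short, self-contained proofs of both results. For integrality,
a rational point is split directly into 0/1-points, using one comparison of
cardinalities per matrix entry. For the projection, an explicit formula is
substituted into four inequalities. The argument also shows that these
orbitopes have the integer decomposition property.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many integer programs assign $p$ objects to $q$ interchangeable classes, as in
graph coloring or graph partitioning. Permuting the columns of the assignment
matrix then produces equivalent solutions, and one way to exclude these copies
is to insist on sorted columns. Orbitopes were introduced in~\cite{KP08} to
study this requirement polyhedrally; see~\cite{KPP07} for their use in
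branch-and-cut.

Call a 0/1-matrix of size $p\times q$ \emph{sorted} if no row contains two ones
and its columns are lexicographically nonincreasing. The \emph{packing
orbitope}~$\Opack$ is the convex hull of the sorted matrices. Its face on which
all row sums equal one is the \emph{partitioning orbitope}~$\Opart$.

Kaibel and Pfetsch~\cite{KP08} proved, in about ten pages, that these polytopes
are described by nonnegativity, the row-sum constraints, and the
\emph{shifted-column inequalities} (\emph{SCIs}). The simplest earlier proof
known to us is that of Faenza and Kaibel~\cite{FK09}. They couple the matrix
with a flow in an acyclic digraph and show that the resulting polytope~$\Ppq$
is integral, that it projects onto~$\Opack$, and that its projection is
described by the system just mentioned (Thms.~4, 6, and~11 in~\cite{FK09}). For
integrality, they transfer an arbitrary objective function to the flow polytope
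and compare the two optima by means of a majorization lemma. For the
projection, they build a flow by repeated rerouting, trace a path in its
residual network, and apply two cut identities along this path.

We prove the same three theorems without any of these steps. The idea is to
view a point with denominator~$N$ as the average of $N$ matrices that are still
to be filled in. At each position, some of these matrices \emph{must} receive a
one, and some larger set of them \emph{may} receive a one. The two coupling
inequalities of~$\Ppq$ say exactly that the number of ones to be handed out
lies between the sizes of these two sets. This proves integrality. It also
yields the integer decomposition property, which we have not seen stated for
orbitopes.

Several ingredients are borrowed. Our coordinates are the cumulative variables
of~\cite[Sect.~3.3]{FK09}, which serve there to make the finished formulation
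sparser. Proving a convex hull result by representing coordinates as sets is
the method of Zuckerberg~\cite{Zuc16}, developed further
in~\cite{GKRW20,BS21}; we use a finite version of it. On the cumulative
variables, our splitting is the usual level-set decomposition in an order
polytope~\cite{Sta86}. Like~\cite{FK09}, we determine the projection by lifting
points (see~\cite{KL11} for this approach in general). Our formula for the
lifting consists of the minimum weights of shifted columns, the quantities
computed by the separation algorithm in~\cite{KP08}. No result of these papers
is assumed in the proofs.

Sect.~\ref{sec:setup} contains the definitions and the change of coordinates.
In Sect.~\ref{sec:ext} we show that $\Ppq$ is integral
(Thm.~\ref{thm:integral}) and projects onto~$\Opack$ (Thm.~\ref{thm:ext}). The
description by SCIs (Thm.~\ref{thm:sci}) is derived in
Sect.~\ref{sec:project}, and Sect.~\ref{sec:remarks} compares the argument
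with the earlier one.

\section{The Setup}\label{sec:setup}

Let $p\ge q\ge 1$. We write $[n]=\{1,\dots,n\}$, with $[0]=\varnothing$, and
$q(i)=\min\{i,q\}$. In a 0/1-matrix with at most one $1$-entry per row, the
columns have disjoint supports, so their lexicographic order is decided by
their topmost ones. Hence such a matrix~$x$ is sorted if and only if
\begin{equation}\label{eq:sorted}
  x_{ij}=1\text{ and }j\ge 2
  \quad\Longrightarrow\quad
  x_{k,j-1}=1\text{ for some }k<i\,.
\end{equation}
In particular, sorted matrices vanish outside
$\I=\{(i,j): i\in[p],\ j\in[q(i)]\}$, and we regard the orbitopes as subsets
of~$\R^{\I}$. For $S\subseteq\I$ let $x(S)=\sum_{(i,j)\in S}x_{ij}$. We put
$\barr{i}{j}=\{(i,k)\in\I:k\ge j\}$, which is empty for $j>q(i)$, and
$\row{i}=\barr{i}{1}$.

For $(i,j)\in\I$, let $\SC_{ij}$ be the family of \emph{shifted columns}
\[
  \{(c_d+d,\,c_d): 0\le d\le i-j\}
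  \qquad\text{with integers }1\le c_0\le c_1\le\dots\le c_{i-j}\le j\,.
\]
Thus a shifted column has one position on each of the diagonals $0,\dots,i-j$,
and it never moves to the left. At the boundary we let $\SC_{i,0}=\varnothing$
and $\SC_{j-1,j}=\{\varnothing\}$. Distinguishing $c_{i-j}<j$ from $c_{i-j}=j$
gives
\begin{equation}\label{eq:rec}
  \SC_{ij}=\SC_{i-1,j-1}\cup\{S\uplus\{(i,j)\}:S\in\SC_{i-1,j}\}
  \quad\text{for all }(i,j)\in\I\,,
\end{equation}
where $\uplus$ is disjoint union. The SCIs are the inequalities
\[
  x(\barr{i}{j})\le x(S)
  \quad\text{for }(i,j)\in\I\text{ and }S\in\SC_{i-1,j-1}\,.
\]

We work with the set $\Rpq$ of all $(x,w)\in\R^{\I}\times\R^{\I}$ that satisfy
\begin{align}
  w_{i-1,j}      &\le w_{ij}\,,           \tag{A}\label{A}\\
  w_{ij}         &\le w_{i-1,j-1}\,,      \tag{B}\label{B}\\
  w_{ij}         &\le w_{i-1,j}+x_{ij}\,, \tag{C}\label{C}\\
  x(\barr{i}{j}) &\le w_{ij}              \tag{D}\label{D}
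\end{align}
for all $(i,j)\in\I$, with the boundary values $w_{i,0}=1$ and $w_{ij}=0$ for
$j>q(i)$ (where $0\le i\le p$). One should read $w_{ij}=1$ as ``column~$j$ has
a one within the first $i$ rows''. Inequalities \eqref{A} and~\eqref{B} give
$0\le w_{ij}\le 1$, and then \eqref{D} gives $x(\row{i})\le1$. From \eqref{A}
and~\eqref{C} we get $x\ge 0$. In particular, $\Rpq$ is a polytope.

The polytope $\Ppq$ of~\cite{FK09} is $\Rpq$ in other coordinates. Its
definition uses the digraph with nodes $s$, $t$, and $(i,j)$ for $0\le i\le p$
and $0\le j\le q(i)$. There is an arc from $s$ to $(0,0)$, and a
\emph{diagonal} arc from $(i-1,j-1)$ to each $(i,j)\in\I$. Moreover, each node
$(i,j)$ has a \emph{downward} arc, leading to $(i+1,j)$ if $i<p$ and to~$t$ if
$i=p$. For a vector~$y$ on the arcs, let $y_{ij}$ be its value on the diagonal
arc entering $(i,j)$. Then $\Ppq$ consists of the pairs $(x,y)$ in which $y$ is
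a nonnegative $s$-$t$-flow of value one and
\begin{equation}\label{eq:couple}
  y_{ij}\le x_{ij}
  \quad\text{and}\quad
  x(\barr{i}{j})\le y_{jj}+\dots+y_{ij}
  \quad\text{for all }(i,j)\in\I\,.
\end{equation}

\begin{lemma}\label{lem:coord}
  Setting $w_{ij}=y_{jj}+\dots+y_{ij}$ defines a bijection
  $(x,y)\mapsto(x,w)$ from $\Ppq$ to $\Rpq$. This map and its inverse are
  affine with integer coefficients.
\end{lemma}

\begin{proof}
  The arc leaving $s$ carries one unit, and the diagonal arcs carry
  $y_{ij}=w_{ij}-w_{i-1,j}$. The top segment $(j,j),\dots,(i,j)$ of a column
  $j\ge0$ receives $w_{ij}$ units and passes $w_{i',j+1}$ units to the next
  column, where $i'=\min\{i+1,p\}$. So flow conservation holds if and only if
  the downward arc of each node $(i,j)$ carries $w_{ij}-w_{i',j+1}$. These
  formulas give the inverse map.

  Under this map, \eqref{eq:couple} becomes \eqref{C} and~\eqref{D}.
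  Nonnegativity becomes \eqref{A} on the diagonal arcs, and \eqref{B} on the
  downward arcs with $i<p$ and $j<q$. On the other downward arcs it is
  redundant, because \eqref{A} and~\eqref{B} imply $w_{iq}\ge0$ and
  $w_{p,j+1}\le w_{p-1,j}\le w_{pj}$ for $j<q$.
\end{proof}

Flows play no further part in the proofs.

\section{Extended formulations}\label{sec:ext}

\subsection{The packing case}

\begin{theorem}\label{thm:integral}
  All vertices of $\Rpq$ and of $\Ppq$ are integral.
\end{theorem}

This is a consequence of the following stronger statement.

\begin{lemma}\label{lem:split}
  Let $(x,w)\in\Rpq$, and let $N$ be a positive integer such that $(Nx,Nw)$ is
  integral. Then $(Nx,Nw)$ is a sum of $N$ points of $\Rpq$ with
  0/1-components.
\end{lemma}

\begin{proof}
  We index the summands by $[N]$ and specify, for each variable, the set of
  summands in which it equals one. For $w_{ij}$, boundary values included, we
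  take the initial segment $W_{ij}=[Nw_{ij}]\subseteq[N]$. By \eqref{A}
  and~\eqref{B},
  \begin{equation}\label{eq:nested}
    W_{i-1,j}\subseteq W_{ij}\subseteq W_{i-1,j-1}
    \quad\text{for all }(i,j)\in\I\,.
  \end{equation}
  For $x_{ij}$ we go through row~$i$ from right to left and choose any set
  $X_{ij}$ of size $Nx_{ij}$ with
  \begin{equation}\label{eq:between}
    W_{ij}\setminus W_{i-1,j}\ \subseteq\ X_{ij}\ \subseteq\
    W_{ij}\setminus\bigcup_{k>j}X_{ik}\,.
  \end{equation}
  (On the left are the summands that must start using column~$j$ in row~$i$. On
  the right are those that may use column~$j$ and whose row~$i$ is still
  empty.)

  Such a choice is possible. Indeed, \eqref{eq:nested} yields the chain
  \[
    W_{ij}\supseteq W_{i-1,j}\supseteq W_{i,j+1}\supseteq W_{i-1,j+1}
    \supseteq W_{i,j+2}\supseteq\cdots,
  \]
  so the pairwise disjoint sets $X_{ik}\subseteq W_{ik}$ already chosen for
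  $k>j$ all lie in $W_{i-1,j}\subseteq W_{ij}$. Hence the left set
  in~\eqref{eq:between} is contained in the right one, and their sizes are
  \[
    N(w_{ij}-w_{i-1,j})
    \quad\text{and}\quad
    N\bigl(w_{ij}-x(\barr{i}{j+1})\bigr)\,.
  \]
  By \eqref{C} and~\eqref{D}, the integer $Nx_{ij}$ lies between these numbers.

  For $n\in[N]$, let $x^n_{ij},w^n_{ij}\in\{0,1\}$ indicate whether
  $n\in X_{ij}$ and whether $n\in W_{ij}$. The points $(x^n,w^n)$ add up to
  $(Nx,Nw)$ and have the prescribed boundary values. They satisfy \eqref{A}
  and~\eqref{B} by~\eqref{eq:nested}, and \eqref{C} by the first inclusion
  in~\eqref{eq:between}. They satisfy \eqref{D} because the sets $X_{ik}$ with
  $k\ge j$ are pairwise disjoint subsets of~$W_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
  A vertex of $\Rpq$ is rational. By Lemma~\ref{lem:split} it is an average of
  0/1-points of $\Rpq$, so it is one of them. Lemma~\ref{lem:coord} carries
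  integrality over to~$\Ppq$.
\end{proof}

\begin{theorem}\label{thm:ext}
  The projection of $\Rpq$, and hence of $\Ppq$, to the $x$-variables
  is~$\Opack$.
\end{theorem}

\begin{proof}
  For a sorted matrix $x$ put $w_{ij}=\max\{x_{jj},\dots,x_{ij}\}$. Then
  \eqref{A} and~\eqref{C} are immediate, \eqref{B} follows
  from~\eqref{eq:sorted}, and \eqref{D} follows by applying~\eqref{eq:sorted}
  repeatedly to the $1$-entry in $\barr{i}{j}$, if there is one.

  Conversely, let $(x,w)$ be a vertex of $\Rpq$. By
  Theorem~\ref{thm:integral}, $x$ is a 0/1-matrix with row sums at most one. If
  $x_{ij}=1$ and $j\ge2$, then \eqref{D}, \eqref{B}, and repeated use
  of~\eqref{C} give
  \[
    1\le w_{ij}\le w_{i-1,j-1}\le x_{j-1,j-1}+\dots+x_{i-1,j-1}\,.
  \]
  Thus \eqref{eq:sorted} holds, and $x$ is sorted.
\end{proof}

\subsection{The partitioning case}

The equations $x(\row{i})=1$ for $i\in[p]$ define faces of $\Rpq$ and~$\Ppq$,
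and they involve only the $x$-variables. So Theorems~\ref{thm:integral}
and~\ref{thm:ext} have the following consequence.

\begin{corollary}\label{cor:part}
  The faces of $\Rpq$ and $\Ppq$ on which all row sums of~$x$ equal one are
  integral and project onto~$\Opart$.
\end{corollary}

\subsection{The sparse formulation}

The substitution $z_{ij}=x(\barr{i}{j})$, with inverse
$x_{ij}=z_{ij}-z_{i,j+1}$, leaves at most four nonzero coefficients in each of
\eqref{A}--\eqref{D}. It turns $\Rpq$ into the sparse extension of $\Opack$
from~\cite[Thm.~10]{FK09}. By Corollary~\ref{cor:part}, adding $z_{i1}=1$ for
all $i\in[p]$ gives an extension of~$\Opart$. (The single equation $w_{11}=1$,
used for this purpose in the first arXiv version of~\cite{FK09}, is not enough.
For $p=2$ and $q=1$ it admits $x=(1,0)^{\top}$ with $w=(1,1)^{\top}$.)

\section{The projection}\label{sec:project}

Denote by $\Qpq$ the set of nonnegative $x\in\R^{\I}$ that have row sums at
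most one and satisfy all SCIs.

\begin{theorem}\label{thm:sci}
  We have $\Opack=\Qpq$. Consequently, $\Opart$ is described by nonnegativity,
  the SCIs, and the equations $x(\row{i})=1$ for $i\in[p]$.
\end{theorem}

In view of Theorem~\ref{thm:ext}, this amounts to eliminating $w$ from
\eqref{A}--\eqref{D}.

\begin{theorem}\label{thm:lift}
  If $(x,w)\in\Rpq$, then $x\in\Qpq$. Conversely, if $x\in\Qpq$, then
  $(x,w)\in\Rpq$ for
  \begin{equation}\label{eq:lift}
    w_{ij}=\min\bigl(\{1\}\cup\{x(S):S\in\SC_{ij}\}\bigr)\,.
  \end{equation}
\end{theorem}

\begin{proof}
  Let $(x,w)\in\Rpq$. Nonnegativity and the row sums were checked in
  Sect.~\ref{sec:setup}. By induction on~$i$, we have $w_{ij}\le x(S)$ for all
  $S\in\SC_{ij}$: this is trivial at the boundary, and \eqref{B} and~\eqref{C}
  give the step for the two kinds of sets in~\eqref{eq:rec}. Since
  $\SC_{i-1,j-1}\subseteq\SC_{ij}$, the SCIs now follow from~\eqref{D}.

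  Let $x\in\Qpq$, and define $w$ by~\eqref{eq:lift}. This formula also
  reproduces the boundary values $w_{i,0}=1$ and $w_{j-1,j}=0$. Deleting the
  last position from a member of $\SC_{ij}$ leaves a member of $\SC_{i-1,j}$,
  so $x\ge0$ gives~\eqref{A}. From \eqref{eq:rec} and $x\ge 0$ we obtain
  \begin{equation}\label{eq:min}
    w_{ij}=\min\{w_{i-1,j-1},\ w_{i-1,j}+x_{ij}\}\,,
  \end{equation}
  which gives \eqref{B} and~\eqref{C}. The SCIs, together with
  $x(\barr{i}{j})\le x(\row{i})\le 1$, state that
  $x(\barr{i}{j})\le w_{i-1,j-1}$ for all $(i,j)\in\I$. Using this at
  $(i,j+1)$, or $w\ge0$ if $j=q(i)$, we also get
  \[
    x(\barr{i}{j})=x(\barr{i}{j+1})+x_{ij}\le w_{i-1,j}+x_{ij}\,.
  \]
  So $x(\barr{i}{j})$ is bounded by both terms in~\eqref{eq:min}, which
  is~\eqref{D}.
\end{proof}

Since \eqref{eq:lift} introduces no new denominators, the integer decomposition
property descends to the orbitopes.

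\begin{corollary}\label{cor:idp}
  For every positive integer $N$, each integral point of $N\cdot\Opack$ is a
  sum of $N$ vertices of $\Opack$. The same holds for $\Opart$.
\end{corollary}

\begin{proof}
  Let $x\in\Opack$ with $Nx$ integral, and define $w$ by~\eqref{eq:lift}. Then
  $(x,w)\in\Rpq$ and $Nw$ is integral. By Lemma~\ref{lem:split} and
  Theorem~\ref{thm:ext}, $Nx$ is a sum of $N$ 0/1-points of~$\Opack$, and these
  are vertices. If $x$ lies in the face~$\Opart$, then so do all the summands.
\end{proof}

\section{Remarks}\label{sec:remarks}

Equation~\eqref{eq:min} says that \eqref{B} or~\eqref{C} is tight at every
position. In the coordinates of~$\Ppq$, each diagonal arc is therefore
saturated unless the downward arc with the same tail is unused. This is the
property for which the rerouting procedure in~\cite{FK09} is designed, so
\eqref{eq:lift} is a closed form of the flow found there. With the closed form,
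the shifted columns are present from the start and need not be recovered from a
residual network. It also explains why they occur: for given~$x$, they record
all ways of chaining the upper bounds \eqref{B} and~\eqref{C} back to a
boundary value zero.

The two proofs of integrality are different in kind. Faenza and Kaibel find an
integral optimum for each objective function, which gives them a linear time
optimization algorithm along the way. Lemma~\ref{lem:split} finds a convex
combination for each rational point, which gives Corollary~\ref{cor:idp}. It
does not rely on the integrality of any other polytope. The only existence
statement it needs is that between two nested finite sets there are sets of all
intermediate sizes.

\end{document}
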